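\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{Symplectic log Calabi-Yau surfaces---deformation classes via rulings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Mak that homological data determine a symplectic log Calabi-Yau surface up to deformation. Instead of reducing to a list of minimal models, we identify two such surfaces along a ruling and interpolate between their symplectic forms.
\end{abstract}

\tableofcontents

\section{Introduction}

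Projective surfaces with an anticanonical cycle were studied by Looijenga \cite{Lo81}, and they are the setting of the mirror constructions of Auroux \cite{Au07} and Gross-Hacking-Keel \cite{GrHaKe11}. Li and Mak \cite{LiMa15} introduced the symplectic counterparts of these pairs and classified them up to deformation. The purpose of this paper is to give a simpler proof of their classification. We begin by recalling their definitions.

All symplectic 4-manifolds are closed and connected, and we identify $H^2$ with $H_2$. A {\bf symplectic divisor} is a connected union of finitely many closed connected embedded symplectic surfaces, its components, which meet transversally and positively and have no triple points. The intersection points are its {\bf nodes}.

\begin{defn}
A {\bf symplectic log Calabi-Yau surface} $(X,D,\omega)$ consists of a symplectic 4-manifold and a symplectic divisor $D=C_1\cup\dots\cup C_k$ with $[D]=c_1(X,\omega)$.
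\end{defn}

\begin{defn}
A {\bf symplectic homotopy} is a smooth family $(X,D_t,\omega_t)$ of symplectic divisors. It is a {\bf symplectic isotopy} if $\omega_t$ is constant. We call $(X,D,\omega)$ and $(X',D',\omega')$ {\bf symplectic deformation equivalent} if a symplectic homotopy starts at the first and ends at a triple symplectomorphic to the second. The equivalence is {\bf strict} if the homotopy is an isotopy.
\end{defn}

\begin{defn}
A {\bf homological equivalence} from $(X,D,\omega)$ to $(X',D',\omega')$ is a diffeomorphism $\Phi:X\to X'$ with $\Phi_*[C_j]=[C'_j]$ for all $j$. It is {\bf strict} if $\Phi^*[\omega']=[\omega]$.
\end{defn}

The result to be proved is the following.

\begin{thm}[Li-Mak]\label{thm:main}
Two symplectic log Calabi-Yau surfaces are (strictly) symplectic deformation equivalent if and only if they are (strictly) homologically equivalent.

Moreover, given an orientation-preserving (strict) homological equivalence $\Phi$, the symplectomorphism in the (strict) deformation equivalence can be chosen to induce $\Phi_*$ on $H_2$.
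\end{thm}

The orientation condition is clearly necessary in the last sentence. Remark \ref{rmk:H1} determines exactly when the action on $H_1$, which vanishes for rational $X$, can be prescribed as well.

The proof in \cite{LiMa15} develops a theory of marked divisors, blows down to a list of minimal models, and solves an isotopy problem for each model. Besides index computations, it uses results of Pinsonnault \cite{Pi08} and Abreu-McDuff \cite{AbMc00} and the isotopy theorems of Sikorav \cite{Si03} and Siebert-Tian \cite{SiTi05}. The later accounts \cite{LiMa18,LiMiNi22} outline or quote that argument, and we know of no other.

We need none of these steps. Our proof rests on the fact that $D$ has degree two on the fibers of a ruling. For a suitable ruling, homology determines the singular fibers. We do not contract them. We identify their neighborhoods in $X$ and $X'$ and choose almost complex structures which agree there, so that the two rulings agree there too. What remains is a sphere bundle with a bisection, which is classified by elementary topology. Once the rulings and divisors are identified, three line segments of symplectic forms join $\omega$ to $\omega'$. This treats tori and cycles of spheres, on rational and irrational surfaces, at the same time. Only $\CP^2$, which has no ruling, needs one blow-up. The background results we quote are listed in Section \ref{sec:facts}. We also use Smale's theorem on $\mathrm{Diff}(S^2)$ and, for the strict statement only, the same general theorem of McDuff-Opshtein \cite{McOp15} that is used in \cite{LiMa15}.

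Several ingredients have appeared before. The interpolation is Thurston's argument \cite{Th76}, as adapted in \cite{Mc98,Go05}. The closest precedent is the treatment of minimal elliptic ruled surfaces in \cite{LiMa15}, which follows Usher \cite{Us09} and combines this interpolation with a fiberwise identification. Kharlamov-Shevchishin \cite{KhSh20} use the same path for real conic bundles, after matching almost complex structures near the singular points, and they also reach $\CP^2$ by a blow-up. Hind-Ivrii \cite{HiIv10} use rulings to isotope sections. Rulings for non-generic almost complex structures are studied in \cite{Zh21,LiNi25,ABEHS25}.

In Section \ref{sec:rulings} we construct a ruling adapted to $D$. In Section \ref{sec:deformation} we compare two such rulings and deduce Theorem \ref{thm:main}.

\section{Rulings of symplectic log Calabi-Yau surfaces}\label{sec:rulings}

We enlarge $D$ to a divisor which contains all singular fibers of a ruling and whose new components are prescribed by homology.

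\subsection{Homotopy of symplectic divisors}

By the isotopy extension theorem, a symplectic homotopy can be converted into one which fixes the divisor and moves only the form. If the class of the form is constant, Moser's theorem converts it into a symplectic isotopy.

A divisor is {\bf orthogonal} if its two branches at each node are symplectically orthogonal. The next lemma is a version of \cite[Lemma 2.3]{Go95}; compare \cite{FaMcZi18}.

\begin{lemma}\label{lem:orth}
Let $\Gamma$ be a symplectic divisor for every form in a path $\omega_t$, $t\in[0,1]$. There is a path $\hat\omega_t$ with $[\hat\omega_t]=[\omega_t]$ for which $\Gamma$ is orthogonal. The segment from $\omega_t$ to $\hat\omega_t$ is a symplectic homotopy of $\Gamma$, and it is constant for those $t$ for which $\Gamma$ is $\omega_t$-orthogonal.
\end{lemma}

\begin{proof}
At a node take coordinates $(x,y)\in\mathbb R^2\times\mathbb R^2$ in which the branches are the two factors. Write $\omega_t(0)=\beta_t+\alpha_t$, where $\alpha_t=\sum a_{ij}(t)\,dx_i\wedge dy_j$ is the mixed part. The intersection is positive, so $\beta_t^2>0$. Hence
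\[
(\beta_t+c\alpha_t)^2=(1-c^2)\beta_t^2+c^2\omega_t(0)^2>0\qquad\text{for }0\le c\le1.
\]
The form $\lambda_t=\sum a_{ij}(t)\,x_i\,dy_j$ restricts to zero on both branches. Choose a cutoff $\chi$ of the radius $r$ which equals $1$ near $0$, is supported in $r\le\epsilon$, and satisfies $r|d\chi|\le\epsilon$. On its support,
\[
\omega_t-s\,d(\chi\lambda_t)=\beta_t+(1-s\chi)\alpha_t+O(\epsilon),\qquad 0\le s\le 1,
\]
and this is symplectic for small $\epsilon$. Put $\hat\omega_t=\omega_t-d(\chi\lambda_t)$.
\end{proof}

At an orthogonal node, the branches are tangent to the coordinate axes of some Darboux chart $(z_1,z_2)$. A $C^1$-small isotopy makes them equal to the axes near the origin, and we then call the node {\bf standard}. So every symplectic divisor is homotopic to one with standard nodes.

For an orthogonal divisor, the tame almost complex structures making it holomorphic form a nonempty contractible space. They can be extended from closed subsets and chosen in families in the usual way.

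\subsection{Holomorphic spheres}\label{sec:facts}

Let $(X,D,\omega)$ be a symplectic log Calabi-Yau surface with $D$ orthogonal. An {\bf exceptional class}, respectively a {\bf fiber class}, is the class of an embedded symplectic sphere of square $-1$, respectively $0$. A {\bf $J$-sphere} is the image of a simple $J$-holomorphic map from $S^2$. A {\bf cusp-curve} is a connected union of one or more $J$-spheres with positive multiplicities.

We use the following well-known results. For (F4)--(F7) see \cite{Mc90,HoLiSi97,McSa12,We18}.

\begin{itemize}
\item[(F1)] Since $c_1\cdot[\omega]>0$, either $X=\CP^2$ or $X$ has a fiber class \cite{Liu96,OhOn96}. For every fiber class $F$, $X$ is a blow-up, at zero or more points, of a symplectic $S^2$-bundle with fiber class $F$ \cite{Mc90}. In particular $H_2(X)$ is torsion free, $F$ is primitive, $b^+=1$, and $F^\perp$ is negative semidefinite with null space $\Z F$. If the base is a sphere, then $X$ is a blow-up of $\CP^2$, or it is $S^2\times S^2$ and both factors are fiber classes.

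\item[(F2)] A blow-up of $\CP^2$ at $n\ge1$ points has a reduced basis \cite[Section 1]{KaKe17}. This is an orthogonal basis $L,E_1,\dots,E_n$ of $H_2$ such that $L^2=1$, the $E_i$ are exceptional, $L-E_1$ is a fiber class, and $c_1=3L-\sum E_i$. The areas $\nu=\omega(L)$ and $m_i=\omega(E_i)$ satisfy $m_1\ge m_2\ge\cdots$ and $m_1+m_2+m_3\le\nu$, where $m_i=0$ for $i>n$.

\item[(F3)] The class $e$ of a smoothly embedded sphere with $e^2=-1$ and $c_1\cdot e=1$ is exceptional \cite[Lemma 3.5]{LiLiu01}.

\item[(F4)] Distinct irreducible $J$-curves have positive local intersection numbers, equal to $1$ exactly at transverse intersections of smooth points. A $J$-sphere $R$ satisfies the adjunction inequality $R^2\ge c_1\cdot R-2$, with equality if and only if it is embedded.

\item[(F5)] For every tame $J$, each exceptional class is represented by a cusp-curve, and each fiber class by a cusp-curve through any given point. For a residual set of tame $J$ they all have embedded representatives. So two distinct classes of these two kinds have nonnegative intersection number.

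\item[(F6)] An embedded $J$-sphere of square $-1$ or $0$ is regular. If the square is $0$, the nearby $J$-spheres smoothly foliate a neighborhood of it.

\item[(F7)] There is a tame $J$ making $D$ holomorphic for which all $J$-spheres not contained in $D$ are regular; it suffices to perturb $J$ in $X\setminus D$. We call such a $J$ {\bf generic}. These spheres have $c_1\ge1$, and only countably many have $c_1=1$. By adjunction, those of negative square are embedded with square $-1$.
\end{itemize}

\subsection{Admissible fiber classes}

Adjunction gives $C_j\cdot(D-C_j)=2-2g(C_j)$. As $D$ is connected, it is a torus if $k=1$, and all its components are spheres if $k>1$. Every fiber class satisfies $F\cdot D=2$. We call $F$ {\bf admissible} if $F\cdot C_j\ge0$ for all $j$.

The proof of the next lemma is an area comparison of the kind used for exceptional classes in \cite{KaKe17}. For related estimates see \cite{Ch20}.

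\begin{lemma}\label{lem:admissible}
If $X\ne\CP^2$, there is an admissible fiber class.
\end{lemma}

\begin{proof}
If $k=1$, every fiber class is admissible. If $k>1$, some sphere $C_j$ has nonzero degree over the base of the bundle in (F1), so the base is a sphere. Let $F$ be a factor of smallest area if $X=S^2\times S^2$. Otherwise let $F=L-E_1$ in a reduced basis.

Take a generic $J$, and a point lying neither on $D$ nor on a $J$-sphere with $c_1=1$. Take a cusp-curve in class $F$ through this point, and let $A$ be the class of a component containing it. Then $c_1\cdot A\ge2$, so $A^2\ge0$, and $A$ pairs nonnegatively with every $J$-curve. It is enough to show $\omega(A)\ge\omega(F)$, because this forces $A=F$.

On $S^2\times S^2$ the inequality holds because $A$ is a nonzero combination of the factors with nonnegative coefficients. Otherwise write $A=aL-\sum b_iE_i$. We have $b_i\ge0$ by (F5), and $a\ge1$ because $A^2\ge0$ and $\omega(A)>0$. Put $s_l=b_1+\dots+b_l$. From $A^2\ge0$ we get $s_1\le a$ and $s_2\le2a-1$. From $c_1\cdot A\ge2$ we get $s_l\le3a-2$ for all $l$. Hence
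\begin{align*}
\sum b_im_i=\sum s_l(m_l-m_{l+1})&\le a(m_1-m_2)+(2a-1)(m_2-m_3)+(3a-2)m_3\\
&\le m_1+(a-1)\nu .
\end{align*}
Thus $\omega(A)\ge\nu-m_1=\omega(F)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
An orientation-preserving homological equivalence $\Phi$ induces a bijection of exceptional classes, and takes admissible fiber classes to admissible fiber classes.
\end{lemma}

\begin{proof}
The isometry $\Phi_*$ preserves $c_1=[D]$, so the first claim follows from (F3). It remains to see that $\Phi_*F$ is a fiber class if $F$ is.

If $b_2>2$, then by (F1) $F=e_1+e_2$ with $e_1,e_2$ exceptional and $e_1\cdot e_2=1$. By (F5), $\Phi_*e_1$ and $\Phi_*e_2$ are represented by symplectic spheres meeting once, transversally and positively. Smoothing the intersection gives the required sphere.

If $b_2=2$, then $X'$ is a sphere bundle. Over a base of positive genus, the fiber is the only spherical class with $c_1=2$. Over $S^2$, the only solutions of $A^2=0$, $c_1\cdot A=2$ are fiber classes.
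\end{proof}

\subsection{Completion of the divisor}

Fix an admissible fiber class $F$. Let $\E_F$ be the set of exceptional classes $e$ with $e\cdot F=0$ and $e\cdot C_j\ge0$ for all $j$. This set is finite, since $F^\perp/\Z F$ is definite and the condition $c_1\cdot e=1$ determines $e$ from its image there.

By (F1) and adjunction we have the following dichotomy.

\begin{itemize}
\item[$(*)$] Suppose that $F$ pairs nonnegatively with all $J$-curves. Then every component of a cusp-curve in class $F$ is orthogonal to $F$. Either the cusp-curve is a single embedded sphere of multiplicity one, or all its components have negative square.
\end{itemize}

\begin{lemma}\label{lem:completion}
We can enlarge $D$ to a symplectic divisor $\Gamma$ by adding one sphere in class $F$ and one sphere $E_e$ in each class $e\in\E_F$, so that the following holds. Let $\Sigma$ be the union of the components of $\Gamma$ orthogonal to $F$. Then each connected component of $\Sigma$ is a union of spheres which, with suitable positive multiplicities, represents $F$.
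\end{lemma}

\begin{proof}
Take a generic $J$ and a class $A\in\E_F\cup\{F\}$. Suppose that an irreducible $J$-curve $R$ has $A\cdot R<0$. Then $R$ is a component of a cusp-curve in class $A$, it has negative square, and it is not in $D$. So $R$ is an exceptional sphere by (F7), and $[R]=A$ by (F5).

It follows that $F$ pairs nonnegatively with all $J$-curves. It also follows, since $e^2<0$, that each $e\in\E_F$ is represented by an embedded $J$-sphere $E_e$. (This is a case of \cite[Theorem 1.2.7]{McOp15}.)

By $(*)$ and (F7), each component of a reducible cusp-curve in class $F$ is a component of $D$ or one of the $E_e$. So a point outside these finitely many curves lies on an embedded $J$-sphere in class $F$. By (F6) and Sard's theorem, some such sphere is transverse to $D$ and misses its nodes. Add this sphere and the $E_e$ to $D$ to obtain $\Gamma$.

Take a cusp-curve $Z$ in class $F$ through a point of $\Sigma$. A component of $\Sigma$ which meets $Z$ is contained in $Z$, since it is orthogonal to $F$. Conversely, we have just seen that $Z\subset\Sigma$ if $Z$ is reducible. Hence $Z$ is a connected component of $\Sigma$.

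Finally, $E_e\cdot D=1$, and for $e\ne e'$ we have $e\cdot e'\le1$ because $(e+e')^2\le0$. So all intersections are transverse and positive. A small perturbation of the $E_e$ removes any triple points.
\end{proof}

By (F3), a symplectic homotopy of $\Gamma$ does not change $\E_F$. So we may assume that the nodes of $\Gamma$ are standard. The next lemma requires no genericity.

\begin{lemma}\label{lem:ruling}
For every tame $J$ making $\Gamma$ holomorphic, the $J$-spheres in class $F$ which lie in $X\setminus\Sigma$ are the fibers of a smooth $S^2$-bundle $\pi:X\setminus\Sigma\to B$. The base is a closed connected oriented surface $\overline B$ with finitely many punctures. A class in $H_2(X)$ orthogonal to all components of $\Sigma$ is a multiple of $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:completion}, an irreducible $J$-curve $R\not\subset\Sigma$ has $F\cdot R\ge0$, with equality only if it is disjoint from $\Sigma$. So $(*)$ applies, and by connectedness a cusp-curve $Z$ in class $F$ through a point of $X\setminus\Sigma$ is disjoint from $\Sigma$.

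Some component $R$ of $Z$ has $c_1\cdot R>0$. If $R^2<0$, then $R$ is an exceptional sphere by adjunction. It is orthogonal to $F$ and is not a component of $D$, so its class $e$ lies in $\E_F$. Then $R\cdot E_e=-1$, although the two spheres are disjoint. Therefore $Z$ is an embedded sphere by $(*)$. By (F4) and (F6), these spheres form a smooth fibration.

The surface $B$ is connected, oriented and noncompact, and $\pi_1(B)=\pi_1(X\setminus\Sigma)$ is finitely generated. So $B$ is a punctured closed surface. Also $H_2(X\setminus\Sigma)$ is generated by the fiber, and the last claim follows from the exact sequence
\[
H_2(X\setminus\Sigma)\to H_2(X)\to H_2(X,X\setminus\Sigma)\cong H^2(\Sigma).\qedhere
\]
\end{proof}

\section{Deformation classes}\label{sec:deformation}

Our goal is the following proposition, from which Theorem \ref{thm:main} follows quickly.

\begin{prop}\label{prop:main}
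Let $\Phi$ be an orientation-preserving homological equivalence from $(X,D,\omega)$ to $(X',D',\omega')$. There are a diffeomorphism $\Psi:X\to X'$, with $\Psi(C_j)=C_j'$ and $\Psi_*=\Phi_*$ on $H_2$, and a symplectic homotopy $(X,D,\omega_t)$ from $\omega$ to $\Psi^*\omega'$.
\end{prop}

We are free to change either triple by a symplectic homotopy. Until Section \ref{sec:proofprop} we assume $X\ne\CP^2$. Choose an admissible fiber class $F$ on $X$ and put $F'=\Phi_*F$. By Lemma \ref{lem:transfer}, $F'$ is admissible and $\Phi_*\E_F=\E_{F'}$. Lemma \ref{lem:completion} therefore gives divisors $\Gamma\supset\Sigma$ and $\Gamma'\supset\Sigma'$ whose components correspond under $\Phi_*$. We make their nodes standard. Primes will always denote the corresponding objects on $X'$.

\subsection{Singular fibers}

\begin{lemma}\label{lem:nbhd}
There are tame structures $J,J'$ making $\Gamma,\Gamma'$ holomorphic, and a $(J,J')$-holomorphic diffeomorphism $\psi:U\to U'$ between neighborhoods of $\Sigma$ and $\Sigma'$ which matches corresponding components of $\Gamma\cap U$ and $\Gamma'\cap U'$.
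\end{lemma}

\begin{proof}
Corresponding components have the same intersection numbers. So we can pair the nodes of $\Gamma$ on $\Sigma$ with the nodes of $\Gamma'$ on $\Sigma'$, respecting the components. Near these nodes let $\psi$ be the identity in the standard charts. Extend it to an orientation-preserving diffeomorphism from each sphere of $\Sigma$ to the corresponding sphere. The self-intersection numbers agree, so it extends further to an oriented isomorphism of the symplectic normal bundles. Exponentiating, with compatible metrics which are Euclidean in the charts, gives $\psi$.

Choose an $\omega$-compatible $J$ which makes $\Gamma$ holomorphic and is standard in the charts. Along each sphere of $\Sigma'$, the structure $\psi_*J$ preserves the tangent plane and its $\omega'$-orthogonal complement, and orients both positively. So it is $\omega'$-tame along $\Sigma'$, and hence near $\Sigma'$. Shrink $U$ and extend $\psi_*J$ to $J'$.
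\end{proof}

Let $\pi$ and $\pi'$ be the bundles given by Lemma \ref{lem:ruling} for $J$ and $J'$. We may take $U$ to retract onto $\Sigma$. Then $\psi$ sends each fiber lying in $U$ to a $J'$-sphere in class $F'$, that is, to a fiber of $\pi'$. The set $\pi(X\setminus U)$ is compact. So we can shrink $U$ to the union of $\Sigma$ and the fibers over small punctured discs, one around each puncture of $B$.

Now $\psi$ preserves fibers and identifies the ends of $B$ with those of $B'$. Since $\chi(X)=\chi(\Sigma)+2\chi(B)$, the surfaces $\overline B$ and $\overline{B'}$ have the same genus.

\subsection{The bisection}

Let $D_h$ be the union of the components of $D$ not in $\Sigma$. It has degree two over $B$. So it consists either of two components of degree one, which we label $C_1$ and $C_2$, or of a single embedded surface of genus at most one.

Call a fiber of $\pi$ {\bf special} if it meets $D_h$ in only one point. By (F4), this point is a node of $D_h$ in the first case and a point of tangency in the second. Off the special fibers, $\pi|_{D_h}$ is an orientation-preserving local diffeomorphism.

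\begin{lemma}\label{lem:models}
The bundles $\pi$ and $\pi'$ have the same finite number of special fibers. After a small symplectic isotopy of $D_h$, each special fiber has an oriented local trivialization, with coordinates $(b,w)\in\mathbb C\times\CP^1$, in which
\[
C_1=\{w=0\},\quad C_2=\{w=b\}\qquad\text{or}\qquad D_h=\{b=w^2\}
\]
in the two cases respectively. The isotopy is supported near the tangencies and creates no new special fibers.
\end{lemma}

\begin{proof}
$\bullet$ Nodes. There are $C_1\cdot C_2=C_1'\cdot C_2'$ of them. Near one, trivialize so that $C_1=\{w=0\}$ and $C_2=\{w=f(b)\}$. The intersection is transverse and positive, so we can use $f$ as the coordinate on the base.

$\bullet$ Tangencies. Trivialize with the tangency at the origin, so that $D_h=\{b=f(w)\}$ there. As $J$ preserves the fibers, it induces at each point complex structures on the $w$-plane and on the quotient $b$-plane. Choose coordinates in which both are standard at the origin. Since $D_h$ is $J$-holomorphic, the leading Taylor term of $f$ is holomorphic, and its degree is the local intersection number with the fiber \cite[Appendix E]{McSa12}. This number is $2$. After rescaling $b$ we have $f=w^2+O(|w|^3)$.

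For a cutoff $\chi$ equal to $1$ near $0$, put
\[
f_s=f-s\,\chi(w/\epsilon)\,(f-w^2),\qquad 0\le s\le1 .
\]
Then $f_s=w^2+O(|w|^3)$ and $df_s=2w\,dw+O(|w|^2)$, uniformly in $s$ and $\epsilon$. For small $\epsilon$ this is a $C^1$-small, hence symplectic, isotopy. It keeps the Jacobian positive away from $0$, and $f_1=w^2$ near $0$.

Thus $D_h\setminus\Sigma\to B$ is a double cover branched at the tangencies. There are at most four of them, since a disc containing five branch points would have a preimage of genus two. Their number is $2\chi(B)-\chi(D_h\setminus\Sigma)$, which is the same for $X'$.
\end{proof}

We make this isotopy on both sides, and shrink $U$ and $U'$ so that they miss the special fibers and the support of the isotopy.

\subsection{Identification of the rulings}

\begin{lemma}\label{lem:extension}
After shrinking $U$, the map $\psi$ extends to a diffeomorphism $\Psi:X\to X'$ which takes fibers to fibers and each component of $\Gamma$ to the corresponding component of $\Gamma'$. It preserves the orientations of all of these and of $X$, and $\Psi_*=\Phi_*$ on $H_2$.
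\end{lemma}

\begin{proof}
Remove from $B$ small disjoint discs around the punctures and the special values, and call the remaining compact surface $P$. Define $\Psi$ to be $\psi$ on $\Sigma$ and over the punctured discs. Over the other discs, let it be the identity in the models of Lemma \ref{lem:models}. It remains to extend $\Psi$ over $P$.

The corresponding surface $P'$ has the same genus as $P$. So the map $\partial P\to\partial P'$ induced by $\Psi$ extends to an orientation-preserving diffeomorphism $\phi:P\to P'$. Let $\widetilde P=D_h\cap\pi^{-1}(P)$. This is an unbranched double cover of $P$, and it is connected exactly when $D_h$ is irreducible.

\medskip
{\bf The double cover.} We claim that $\phi$ can be chosen to have a lift $\widetilde\phi:\widetilde P\to\widetilde P'$ which agrees with $\Psi$ on the boundary. If $D_h$ is reducible, take the lift which sends $C_j$ to $C'_j$. Assume now that it is irreducible.

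If $P$ is planar, its boundary circles generate $H_1(P)$. So $\phi$ respects the monodromy of the covers, and it lifts. Suppose that $P$ is not planar. As $\widetilde P$ has genus at most one, the Riemann-Hurwitz formula shows that $\overline B$ is a torus over which the cover extends without branching. The same holds for $X'$. The group $SL_2(\Z)$ is transitive on the nonzero elements of $H^1(T^2;\Z/2)$, so we can again choose $\phi$ to lift.

Over each boundary circle $c$, the lift agrees with $\Psi$ up to the deck transformation. To correct it over $c$, precompose $\phi$ with the following diffeomorphism of $P$. If the monodromy around $c$ is nontrivial, take a Dehn twist along $c$. Otherwise, push the hole bounded by $c$ once around a loop with nontrivial monodromy. Each of these fixes $\partial P$, and has a lift which is the deck transformation over $c$ and the identity over the other boundary circles. This proves the claim.

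\medskip
{\bf The fibers.} For $b\in P$, consider the orientation-preserving diffeomorphisms from the fiber over $b$ to the fiber over $\phi(b)$ which agree with $\widetilde\phi$ at the two points of $D_h$. These spaces form a bundle over $P$, and we must extend a section given over $\partial P$.

Smale's theorem $\mathrm{Diff}^+(S^2)\simeq SO(3)$ \cite{Sm59} shows that the group of orientation-preserving diffeomorphisms fixing $0$ and $\infty$ is homotopy equivalent to its circle of rotations. Exchanging the two points reverses this circle. So the only obstruction lies in
\[
H^2(P,\partial P;\widetilde\Z)\cong H_0(P;\widetilde\Z)\cong
\begin{cases}\Z&\text{if $D_h$ is reducible,}\\ \Z/2&\text{if $D_h$ is irreducible,}\end{cases}
\]
where $\widetilde\Z$ denotes the integers twisted by the cover $\widetilde P$.

To compute it, extend $\Psi$ over the complement of a small disc $\Delta\subset P$. Identify $\Delta$ and $\phi(\Delta)$ with the unit disc. Trivialize over them so that $D_h$ and $D_h'$ become $\Delta\times\{0,\infty\}$, compatibly with $\widetilde\phi$. We may assume that $\Psi(b,w)=(b,b^nw)$ over $\partial\Delta$. The obstruction is the class of the integer $n$.

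Let $S\subset X$ be a closed oriented surface whose part over $\Delta$ is $\Delta\times\{0\}$. If $D_h$ is reducible, take $S$ to be a component of $D_h$. In general, start from any surface with $S\cdot F=1$, cancel its extra intersections with a fiber by tubes, and isotope it. Let $S'\subset X'$ be the image under $\Psi$ of the rest of $S$, capped off by $\phi(\Delta)\times\{0\}$. The push-off $w=\epsilon$ over $\partial\Delta$ is carried to $w=\epsilon b^n$, so
\[
S'\cdot S'=S\cdot S+n .
\]
In the reducible case $S'$ is the corresponding component of $D'_h$, and hence $n=0$. In the irreducible case, $[S']$ and $\Phi_*[S]$ have the same intersection numbers with all components of $\Sigma'$. By Lemma \ref{lem:ruling}, $[S']=\Phi_*[S]+mF'$ for some $m\in\Z$, and hence $n=2m$. In both cases the obstruction vanishes, and $\Psi$ extends.

\medskip
{\bf Homology.} By Lemma \ref{lem:ruling} and $F\cdot D=2$, no nonzero class is orthogonal to all components of $\Gamma$. So these components span $H_2(X;\mathbb Q)$. The maps $\Psi_*$ and $\Phi_*$ agree on them and are therefore equal.
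\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proofprop}

\begin{proof}
$\bullet$ The case $X\ne\CP^2$.

Take $\Psi$ from Lemma \ref{lem:extension} and put $\tau_t=(1-t)\omega+t\Psi^*\omega'$. Each $\tau_t$ is positive on the fibers of $\pi$ and on the components of $D$, and tames $J$ on $U$.

Choose a compactly supported 2-form $\sigma\ge0$ on $B$ which is positive on $\pi(X\setminus U)$, and extend $\eta=\pi^*\sigma$ by zero to $X$. Then $\eta$ is closed, $\eta^2=0$, and $\eta$ is nonnegative on each component of $D$. Also $\tau_t\wedge\eta\ge0$, with strict inequality on the compact set $X\setminus U$. Therefore
\[
(\tau_t+K\eta)^2=\tau_t^2+2K\,\tau_t\wedge\eta
\]
is positive for $t=0,1$ and all $K\ge0$. For large $K$ it is positive for all $t$, because the first term is positive on $U$ and the second dominates on $X\setminus U$. The three segments
\[
\omega\ \longrightarrow\ \omega+K\eta\ \longrightarrow\ \Psi^*\omega'+K\eta\ \longrightarrow\ \Psi^*\omega'
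\]
give the required homotopy.

\medskip
$\bullet$ The case $X=\CP^2$.

Make $D$ and $D'$ orthogonal. Blow up a small Darboux ball meeting $D$ in a coordinate disc of $C_1$. Let $(Y,\hat D,\Omega)$ be the result, with $\hat D$ the proper transform, and let $E$ be the exceptional sphere, of class $e$. Do the same for $X'$. Then $\Phi$ induces a homological equivalence of the blow-ups taking $[E]$ to $[E']$.

By the first case, we can identify $(Y',\hat D')$ with $(Y,\hat D)$ so that $[E']=e$ and a symplectic homotopy $(Y,\hat D,\Omega_t)$ joins $\Omega$ to $\Omega'$. By Lemma \ref{lem:orth} we may take it to be orthogonal. Choose a path of $\Omega_t$-tame structures $J_t$ making $\hat D$ holomorphic, with $E$ holomorphic for $J_0$ and $E'$ for $J_1$.

The components of $\hat D$ have nonnegative square, so every $J_t$-sphere $R$ has $c_1\cdot R=\hat D\cdot R\ge0$. Equality would make $[R]$ a nonzero multiple of $L-3e$, where $L$ is the line class. Then $R^2\le-8$, contrary to adjunction. Since $c_1\cdot e=1$, every cusp-curve in class $e$ is therefore a single embedded sphere $E_t$. It is unique and regular, so it moves smoothly from $E$ to $E'$. It meets $\hat D$ once, transversally.

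We now blow down in this family. By isotopy extension and Lemma \ref{lem:orth}, we may assume that $\hat D\cup E_t$ is a fixed orthogonal divisor $\hat D\cup E$. Weinstein's neighborhood theorem gives a smooth family of symplectic identifications of a neighborhood of $E$ with the local model of a blow-up. Any two germs of such identifications are isotopic, so we can start and end with those coming from $X$ and $X'$. In these models $\hat D$ is tangent to a normal fiber of $E$, and coincides with it for $t=0,1$. A $C^1$-small isotopy, trivial for $t=0,1$, makes it a normal fiber near $E$ for all $t$.

Replacing $E$ by a ball gives a smooth family of symplectic divisors from $(X,D,\omega)$ to $(X',D',\omega')$. Trivializing this family gives $\Psi$ and $\omega_t$. Both $\Psi_*$ and $\Phi_*$ preserve $c_1$, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For the strict statement we use the following theorem of McDuff and Opshtein \cite[Theorem 1.2.12]{McOp15}, which holds for arbitrary divisors.

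\begin{quote}
\emph{Let $(X,D,\omega_t)$ be a symplectic homotopy of an orthogonal divisor in a blow-up of a rational or ruled symplectic 4-manifold. If $[\omega_0]=[\omega_1]$, then $\omega_0$ and $\omega_1$ are joined by a path of cohomologous symplectic forms which are nondegenerate on each component of $D$.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A symplectic homotopy preserves the classes of the components. So the symplectomorphism in a (strict) deformation equivalence is a (strict) homological equivalence.

Conversely, let $\Phi$ be a homological equivalence. If it preserves orientation, Proposition \ref{prop:main} gives a deformation equivalence with the same action on $H_2$.

Suppose that $\Phi$ reverses orientation. Then $b^-(X)=b^+(X')=1$, so $X$ and $X'$ are sphere bundles and $c_1^2=2\chi$ on both. Since $[D']^2=-[D]^2$, we get $\chi=0$. So the base is a torus, and $k=1$ as in the proof of Lemma \ref{lem:admissible}. Write $X$ as the unit sphere bundle of $\xi\oplus\mathbb R$ for an oriented plane bundle $\xi$. The fiberwise antipodal map reverses orientation and exchanges the two polar sections, whose sum is $c_1=[D]$. Composing $\Phi$ with this map returns us to the previous case.

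Finally, let $\Phi$ be strict. It then preserves orientation, and the homotopy of Proposition \ref{prop:main} has cohomologous ends $\omega$ and $\Psi^*\omega'$. By Lemma \ref{lem:orth} and the theorem just quoted, we can replace it by a homotopy $(X,D,\omega_t)$ with the same ends and with $[\omega_t]$ constant. Moser's theorem gives an isotopy $g_t$ of $X$ with $g_0=\mathrm{id}$ and $g_t^*\omega_t=\omega$. Then $(X,g_t^{-1}(D),\omega)$ is a symplectic isotopy. The map $\Psi\circ g_1$ is a symplectomorphism from its end to $(X',D',\omega')$, and it induces $\Phi_*$ on $H_2$.
\end{proof}

\begin{rmk}\label{rmk:H1}
Suppose that $X$ is irrational, so that $D$ is a torus. The symplectomorphism can be chosen to induce $\Phi_*$ in all degrees if and only if $\Phi_*$ takes the image of $H_1(D)$ in $H_1(X)$ onto the image of $H_1(D')$.

Necessity is clear. For sufficiency, note that each connected component of $\Sigma$ is now a sphere or a pair of exceptional spheres meeting once. So $\pi$ extends to a map $X\to\overline B$ which is an isomorphism on $H_1$, and $\overline B$ is a torus. The generator of $H^2(\overline B)$ pulls back to $F$, so $\Phi_*:H_1(\overline B)\to H_1(\overline{B'})$ preserves orientation. By hypothesis it also respects the double covers. In Lemma \ref{lem:extension} we can therefore choose $\phi$ to induce it, and the corrections made there act trivially on $H_1(\overline B)$. Degree three follows by duality.

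The condition is not automatic. In $\mathbb R^2/\Z^2\times\CP^1$ with a product form, take $D=\{w^2=\epsilon e^{2\pi ix}\}$ for small $\epsilon>0$. The map $(x,y,w)\mapsto(y,-x,w)$ is a strict homological self-equivalence, but it does not preserve the image $2\Z\oplus\Z$ of $H_1(D)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AbMc00} M.~Abreu and D.~McDuff. Topology of symplectomorphism groups of rational ruled surfaces. {\em J. Amer. Math. Soc.} 13: 971--1009, 2000.

\bibitem{ABEHS25} N.~Adaloglou, J.~Brendel, J.~Evans, J.~Hauber and F.~Schlenk. Markov staircases. arXiv:2509.03224, 2025.

\bibitem{Au07} D.~Auroux. Mirror symmetry and T-duality in the complement of an anticanonical divisor. {\em J. G\"okova Geom. Topol.} 1: 51--91, 2007.

\bibitem{Ch20} W.~Chen. On a class of symplectic 4-orbifolds with vanishing canonical class. {\em J. G\"okova Geom. Topol.} 14, 2020.

\bibitem{FaMcZi18} M.~Farajzadeh Tehrani, M.~McLean and A.~Zinger. Normal crossings singularities for symplectic topology. {\em Adv. Math.} 339: 672--748, 2018.

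\bibitem{Go95} R.~Gompf. A new construction of symplectic manifolds. {\em Ann. of Math.} 142: 527--595, 1995.

\bibitem{Go05} R.~Gompf. Locally holomorphic maps yield symplectic structures. {\em Comm. Anal. Geom.} 13: 511--525, 2005.

\bibitem{GrHaKe11} M.~Gross, P.~Hacking and S.~Keel. Mirror symmetry for log Calabi-Yau surfaces I. arXiv:1106.4977, 2011.

\bibitem{HiIv10} R.~Hind and A.~Ivrii. Ruled 4-manifolds and isotopies of symplectic surfaces. arXiv:math/0510108, 2005.

\bibitem{HoLiSi97} H.~Hofer, V.~Lizan and J.-C.~Sikorav. On genericity for holomorphic curves in four-dimensional almost-complex manifolds. {\em J. Geom. Anal.} 7: 149--159, 1997.

\bibitem{KaKe17} Y.~Karshon and L.~Kessler. Distinguishing symplectic blowups of the complex projective plane. {\em J. Symplectic Geom.} 15, 2017. arXiv:1407.5312.

\bibitem{KhSh20} V.~Kharlamov and V.~Shevchishin. Anti-symplectic involutions on rational symplectic 4-manifolds. arXiv:2005.03142, 2020.

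\bibitem{LiLiu01} T.-J.~Li and A.-K.~Liu. Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$. {\em J. Differential Geom.} 58: 331--370, 2001.

\bibitem{LiMa15} T.-J.~Li and C.Y.~Mak. Symplectic log Calabi-Yau surface---deformation class. arXiv:1510.06131, 2015.

\bibitem{LiMa18} T.-J.~Li and C.Y.~Mak. Geometry of symplectic log Calabi-Yau pairs. arXiv:1805.02196, 2018.

\bibitem{LiMiNi22} T.-J.~Li, J.~Min and S.~Ning. Enumerative aspect of symplectic log Calabi-Yau divisors and almost toric fibrations. arXiv:2203.08544, 2022.

\bibitem{LiNi25} T.-J.~Li and S.~Ning. Symplectic log Kodaira dimension $-\infty$, affine-ruledness and unicuspidal rational curves. arXiv:2501.14668, 2025.

\bibitem{Liu96} A.-K.~Liu. Some new applications of general wall crossing formula, Gompf's conjecture and its applications. {\em Math. Res. Lett.} 3: 569--585, 1996.

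\bibitem{Lo81} E.~Looijenga. Rational surfaces with an anti-canonical cycle. {\em Ann. of Math.} 114: 267--322, 1981.

\bibitem{Mc90} D.~McDuff. The structure of rational and ruled symplectic 4-manifolds. {\em J. Amer. Math. Soc.} 3: 679--712, 1990.

\bibitem{Mc98} D.~McDuff. From symplectic deformation to isotopy. In {\em Topics in symplectic 4-manifolds}, 85--99. Int. Press, 1998.

\bibitem{McOp15} D.~McDuff and E.~Opshtein. Nongeneric $J$-holomorphic curves and singular inflation. {\em Algebr. Geom. Topol.} 15: 231--286, 2015.

\bibitem{McSa12} D.~McDuff and D.~Salamon. {\em $J$-holomorphic curves and symplectic topology}, second edition. Amer. Math. Soc., 2012.

\bibitem{OhOn96} H.~Ohta and K.~Ono. Notes on symplectic 4-manifolds with $b_2^+=1$, II. {\em Int. J. Math.} 7: 755--770, 1996.

\bibitem{Pi08} M.~Pinsonnault. Maximal compact tori in the Hamiltonian group of 4-dimensional symplectic manifolds. {\em J. Mod. Dyn.} 2: 431--455, 2008.

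\bibitem{SiTi05} B.~Siebert and G.~Tian. On the holomorphicity of genus two Lefschetz fibrations. {\em Ann. of Math.} 161: 959--1020, 2005.

\bibitem{Si03} J.-C.~Sikorav. The gluing construction for normally generic $J$-holomorphic curves. {\em Fields Inst. Commun.} 35: 175--199, 2003.

\bibitem{Sm59} S.~Smale. Diffeomorphisms of the 2-sphere. {\em Proc. Amer. Math. Soc.} 10: 621--626, 1959.

\bibitem{Th76} W.~Thurston. Some simple examples of symplectic manifolds. {\em Proc. Amer. Math. Soc.} 55: 467--468, 1976.

\bibitem{Us09} M.~Usher. Kodaira dimension and symplectic sums. {\em Comment. Math. Helv.} 84: 57--85, 2009.

\bibitem{We18} C.~Wendl. {\em Holomorphic curves in low dimensions}. Lecture Notes in Math. 2216, Springer, 2018.

\bibitem{Zh21} W.~Zhang. Moduli space of $J$-holomorphic subvarieties. {\em Selecta Math.} 27, 2021.

\end{thebibliography}
\end{document}
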